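\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
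\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\reach}[1]{\rightsquigarrow_{#1}}
\numberwithin{equation}{section}

\title{Global approximate controllability of periodic nonlinear Schr\"odinger equations with bilinear controls down to the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation on $\T^d$ with nonlinearity
$\kappa|\psi|^{2p}\psi$, controlled through the amplitudes of $2d$
trigonometric potentials. We prove that it is approximately
controllable in $H^s$, in any time and between any two states of unit
mass, for every positive $s\ge d/2-1/p$, and also for $s=0$ when
$d=p=1$. This is the whole known range of local well-posedness, and it
includes the scaling-critical exponent whenever that exponent is
positive. The states may vanish on open sets and, for $s\le d/2$, may be
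unbounded. The proof uses Strichartz estimates that are uniform under
conjugation by large phases, a cancellation of the nonlinearity in
critical spaces, and an exact factorization of periodic Fourier
multipliers into phases and short free evolutions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper deals with the controlled nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{E:nls}
i\partial_t\psi=-\Delta\psi+V(x)\psi+\kappa|\psi|^{2p}\psi
+\lan u(t),Q(x)\ran\psi,\qquad x\in\T^d=\R^d/2\pi\Z^d.
\end{equation}
The integers $d,p\ge1$, the number $\kappa\in\R$, and the smooth functions
$V:\T^d\to\R$ and $Q=(Q_1,\dots,Q_q):\T^d\to\R^q$ are fixed, and
$u\in L^2(0,T;\R^q)$ is the control. Because of mass conservation, the state
space is $H^s\cap\bS$, where $H^s=H^s(\T^d;\C)$ has norm $\|\cdot\|_s$ and
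$\bS$ is the unit sphere of $L^2$.

Let $K=\{e_1,\dots,e_{d-1},(1,\dots,1)\}\subset\Z^d$ be the set of
frequencies introduced by Duca and Nersesyan~\cite{DN}, where $(e_j)$ is the
canonical basis. Our hypothesis on the controls is
\begin{equation}\label{E:modes}
\{\sin\lan k,x\ran,\ \cos\lan k,x\ran:\ k\in K\}
\subset\operatorname{span}\{Q_1,\dots,Q_q\}.
\end{equation}
With the constant function as one more control potential,
Nersesyan~\cite{N1} proved that \eqref{E:nls} is approximately controllable in
any time between \emph{nowhere vanishing} states of $H^s\cap\bS$, for
\emph{integers $s>d/2$}. In~\cite{N2}, he removed the condition on the zeros
when $d=1$.

The restriction $s>d/2$ excludes the energy space $H^1$ in every dimension
$d\ge2$, and it is not imposed by the Cauchy problem. The threshold given by
scaling is
$$
s_c=\frac d2-\frac1p .
$$
Let us call a real number $s$ \emph{admissible} if
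\begin{equation}\label{E:adm}
s\ge s_c\ \text{ and }\ s>0,\qquad\text{or}\qquad s=0\ \text{ and }\ d=p=1.
\end{equation}
These are exactly the exponents for which the uncontrolled equation is known
to be locally well posed; see the introduction of~\cite{Kis}. We show that
global approximate controllability holds for all of them.

To state the result, we need a notion of solution that makes sense for every
$s\ge0$. A smooth initial state generates a unique maximal \emph{classical}
solution, which is continuous in time with values in every Sobolev space. We
call $\psi\in C([0,T];H^s)$ a \emph{stable solution} of \eqref{E:nls} if,
whenever smooth functions $f_n$ converge to $\psi(0)$ in $H^s$, the classical
solutions issued from $f_n$ with the same control exist on $[0,T]$ for large
$n$ and converge to $\psi$ in $C([0,T];H^s)$. For $s>d/2$, this is the usual
notion of solution.

\begin{maintheorem}
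Assume \eqref{E:modes} and let $s$ be admissible. For all
$\psi_0,\psi_1\in H^s\cap\bS$, $T>0$, and $\e>0$, one can find a control
$u\in C_c^\infty((0,T);\R^q)$ for which \eqref{E:nls} has a stable solution
$\psi\in C([0,T];H^s\cap\bS)$ with
$$
\psi(0)=\psi_0,\qquad\|\psi(T)-\psi_1\|_s<\e.
$$
If $\kappa\ne0$, this conclusion is false for every $s>0$ that is not
admissible.
\end{maintheorem}

The solution we construct belongs to $L^{2p+2}((0,T)\times\T^d)$ and
satisfies \eqref{E:nls} in the sense of distributions. The theorem gives, for
example, global approximate controllability in the energy space for every
power on $\T^2$, for the cubic equation on $\T^3$, and for the two
energy-critical equations, the quintic on $\T^3$ and the cubic on $\T^4$. For
the cubic equation on the circle, it applies on the whole sphere $\bS$.
Nothing is assumed about the sign or size of $\kappa$. In the range $s>d/2$,
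the theorem removes the nonvanishing assumption of~\cite{N1} in all
dimensions.

The last assertion of the theorem expresses ill-posedness: when $0<s<s_c$,
norm inflation prevents the existence of stable solutions, whatever the
control. It says nothing about weaker notions of solution. For $\kappa\ne0$,
the only case with $s\ge0$ that we leave undecided is $s=0$ with $dp\ge2$,
where no well-posedness theory is available.

\subsection*{Previous work}

For linear equations, approximate controllability in Sobolev norms in large
time is proved in~\cite{Ner10,BCS}. The small-time theory on the torus starts
from the limit
\begin{equation}\label{E:DN}
e^{-i\lambda\varphi}\,\cR_{\lambda^{-2}}\big(e^{i\lambda\varphi}f,0\big)
\longrightarrow e^{-i|\nabla\varphi|^2}f
\quad\text{in }H^s\quad\text{as }\lambda\to\infty,
\end{equation}
where $\varphi$ is smooth and real, and $\cR_t(f,u)$ is the state at time $t$
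of the solution with initial state $f$ and control $u$. It is established
in~\cite{DN} for $s\ge\lfloor d/2\rfloor+1$, and a saturation argument then
yields control of the phase. Beauchard and Pozzoli~\cite{BP} added transport
by diffeomorphisms and obtained small-time global approximate controllability
of the linear equation in $L^2$. The logarithmic equation is treated
in~\cite{BCP}.

For polynomial nonlinearities, the closest results are those
of~\cite{N1,N2} described above and those of Buffe, Duca, and
Robert~\cite{BDR}. The latter authors prove well-posedness on the circle for
$s>\max\{s_c,0\}$ with singular control potentials, and they use
low-regularity norms to connect approximate and exact controllability. Their
main controllability theorems concern eigenstates and states $\rho e^{i\theta}$
with $\rho>0$ and $\rho,\theta$ of Sobolev regularity greater than $1/2$.
Both \cite{N2} and \cite{BDR} obtain exact controllability on the circle by
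adding nonsmooth potentials, a question that we do not address. We know of no
earlier global result for \eqref{E:nls} with $\kappa\ne0$ that allows
arbitrary initial states in some $H^s$ with $s\le d/2$.

The low-regularity Cauchy theory on tori was initiated by
Bourgain~\cite{Bou} and developed at critical regularity
in~\cite{HTT,Wang,KV,KK}, among other works. We use the Strichartz estimates of
Bourgain and Demeter~\cite{BD} in the scale-invariant form due to Killip and
Vi\c san~\cite{KV}, and the spaces of functions of bounded quadratic variation
from~\cite{KT,HHK}.

\subsection*{From regular states to critical states}

The Main Theorem cannot be deduced from a result for regular states by
density. A control that works for a smooth approximation of $\psi_0$ also
works on a neighborhood of that approximation, but there is no reason for the
neighborhood to contain $\psi_0$. We therefore work with the rough state
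throughout, in three steps.

\medskip\noindent
\emph{Step~1. Phase control at low regularity.}
We prove \eqref{E:DN} for every admissible $s$. The standard local theory
does not suffice, since $e^{i\lambda\varphi}f$ may have $H^s$ norm of order
$\lambda^s$ and, for $s=s_c$, the existence time depends on the profile of the
initial state. We construct instead a local theory for the conjugated group
$e^{-i\lambda\varphi}e^{it\Delta}e^{i\lambda\varphi}$ on $[0,\lambda^{-2}]$,
with constants independent of $\lambda$. On frequency cubes of side
$M\le\lambda$, the interval is so short that Bernstein's inequality implies
the Strichartz estimate. On cubes of side $M>\lambda$, the phase essentially
couples only neighboring cubes. The two regimes meet without loss, which is
why the critical exponent is reached.

\medskip\noindent
\emph{Step~2. Cancelling the nonlinearity.}
Frequent small phase multiplications imitate any smooth time-dependent
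potential. Taking a potential close to $-V-\kappa|e^{it\Delta}f|^{2p}$, we make
the controlled solution follow the free one. The idea of compensating for the
nonlinearity by phases is taken from~\cite[Proposition~2.2]{N2}, whose proof
uses the algebra property of $H^s$. Here the ideal potential need not be
bounded, and we control its regularization by a multilinear estimate.

\medskip\noindent
\emph{Step~3. Acting on finitely many modes.}
What remains is a linear problem. We show that, for a periodic sequence $\mu$
of odd period and suitable large $n$, the operator
$e^{i(4\pi/n)\Delta}e^{i\mu(-i\partial_{x_j})}$ is \emph{equal} to a product of
six phase multiplications and four free evolutions of total duration $4\pi/n$.
The intermediate states oscillate at frequency $n$, but as the identity is
exact, no error is left at that frequency. Commutators of these multipliers
with phases produce every special unitary transformation of finitely many
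Fourier modes, while the other modes are left unchanged. Zeros and winding
vectors play no role in this argument, and no transport is needed.

\medskip
Section~\ref{S:1} develops the uniform local theory. Steps~1 and~2 are
completed in Section~\ref{S:2}, and Step~3 in Section~\ref{S:3}. The Appendix
proves the last assertion of the Main Theorem.

\section{Preliminaries}\label{S:1}

In Sections~\ref{S:1}--\ref{S:3}, the exponent $s$ is admissible,
$m=2p+1$, and $\nu=\lceil s\rceil$. Multiplication by a function of class
$C^\nu$ is then bounded on $H^s$.

\subsection{Function spaces}

The letters $L,M,N$ denote dyadic integers $1,2,4,\dots$ Let $P_{\le N}$ be
the Fourier projection onto $[-N,N]^d$, let $P_1=P_{\le1}$, and let
$P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. On $H^\sigma$, $\sigma\in\R$, we use
the norm $\|f\|_\sigma^2=\sum_NN^{2\sigma}\|P_Nf\|_{L^2}^2$. For $a\in\Z^d$,
let $\Pi_{M,a}$ be the Fourier projection onto the cube
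$(2M+1)a+[-M,M]^d$. For each $M$, these cubes partition $\Z^d$. By the theorem
of M.~Riesz, all these projections are uniformly bounded on $L^r$ for each
$r\in(1,\infty)$.

Let $I=[0,\tau]$. For a right-continuous function $h:I\to L^2$, set
$$
\|h\|_{\cV^2}^2=\sup\Big(\|h(t_0)\|_0^2+\sum_{k=1}^n\|h(t_k)-h(t_{k-1})\|_0^2\Big),
$$
where the supremum is over $n\ge0$ and $t_0<\dots<t_n$ in $I$. Let
$Y^\sigma=Y^\sigma(I)$ be the Banach space of functions $h:I\to H^\sigma$ such
that every $P_Lh$ is right-continuous and
$$
\|h\|_{Y^\sigma}^2=\sum_LL^{2\sigma}\|P_Lh\|_{\cV^2}^2<\infty .
$$
We have $\sup_t\|h(t)\|_\sigma\le\|h\|_{Y^\sigma}$, and $\sum_LP_Lh$ converges
uniformly in $H^\sigma$. In particular, $h$ is right-continuous and has left
limits in $H^\sigma$. We identify $f\in H^\sigma$ with a constant function of
time. The definition and Minkowski's inequality give
\begin{equation}\label{E:L1}
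\|\mathbf 1_{[t_0,\tau]}f\|_{Y^\sigma}=\|f\|_\sigma,\qquad
\Big\|\int_0^tF(t')\,\dd t'\Big\|_{Y^\sigma}\le\int_I\|F(t)\|_\sigma\,\dd t .
\end{equation}
Put $\omega_{N,L}=\min\{N/L,L/N\}$. If an operator $S$ is bounded on
$H^\sigma$ and $H^{-\sigma}$, where $\sigma\ge0$, with norms at most $C_\sigma$,
then
\begin{equation}\label{E:off}
\|P_NSP_Lf\|_0\le C_\sigma\,\omega_{N,L}^{\sigma}\|f\|_0 .
\end{equation}
By Schur's test, it follows that multiplication by a smooth function of $x$
is bounded on every $Y^\sigma$.

Finally, let
$$
r_*=2+\frac4d,\qquad\gamma(r)=\frac d2-\frac{d+2}r .
$$
The function $\gamma$ is an increasing bijection from $(r_*,\infty)$ onto
$(0,d/2)$. For $r\in(r_*,\infty)$, we define
$$
|f|_{r,M}=\Big(\sum_{a\in\Z^d}\|\Pi_{M,a}f\|_{L^r}^2\Big)^{1/2},\qquad
[w]_r=\sup_MM^{-\gamma(r)}\Big(\int_I|w(t)|_{r,M}^r\,\dd t\Big)^{1/r}.
$$
These norms are invariant under complex conjugation. The choice $M=N$ shows
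that
\begin{equation}\label{E:PN}
\|P_Nw\|_{L^r(I\times\T^d)}\le N^{\gamma(r)}[P_Nw]_r .
\end{equation}
For $r_*<r_0<r$, the H\"older and Bernstein inequalities give
$|f|_{r,M}^r\le C|f|_{r_0,M}^{r_0}(M^{d/2}\|f\|_0)^{r-r_0}$, and hence
\begin{equation}\label{E:interp}
[w]_r\le C\,[w]_{r_0}^{r_0/r}\,\sup_{t\in I}\|w(t)\|_0^{1-r_0/r}.
\end{equation}

The following two estimates are the only dispersive input. The first is
\cite[Theorem~1.1]{KV}, which rests on~\cite{BD}. For the second,
see~\cite{Zyg,Bou}.

\begin{theorem}\label{T:str}
For every $r\in(r_*,\infty)$, there is $C>0$ such that
$$
\|e^{it\Delta}P_{\le M}f\|_{L^r([0,1]\times\T^d)}\le CM^{\gamma(r)}\|f\|_0
$$
for all $M$ and $f\in L^2$. If $d=1$, then also
$\|e^{it\Delta}f\|_{L^4([0,1]\times\T)}\le C\|f\|_0$.
\end{theorem}

By Galilean invariance, $P_{\le M}$ may be replaced by any $\Pi_{M,a}$.
Applying this to $\Pi_{M,a}f$ and using Minkowski's inequality, we obtain
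\begin{equation}\label{E:str}
[e^{it\Delta}f]_r\le C\|f\|_0\qquad\text{if }\tau\le1.
\end{equation}

\subsection{Estimates for the conjugated group}

Fix $\varphi\in C^\infty(\T^d;\R)$ and set
\begin{equation}\label{E:U}
U(t)=e^{-i\lambda\varphi}e^{it\Delta}e^{i\lambda\varphi},\qquad
\lambda\ge1,\qquad I=[0,\tau],\quad0<\tau\le\lambda^{-2}.
\end{equation}
This is a unitary group on $L^2$. The free group corresponds to $\varphi=0$,
$\lambda=1$. We write $Uh$ for the function $t\mapsto U(t)h(t)$. \emph{In this
subsection, the constants may depend on $\varphi$, but not on $\lambda$
or~$\tau$.}

\begin{lemma}\label{L:lin}
Let $\sigma\in\R$ and $r\in(r_*,\infty)$.
\begin{itemize}
\item[\textup{(i)}] For $f\in H^\sigma$ and $|t|\le\lambda^{-2}$, we have
$\|U(t)f\|_\sigma\le C\|f\|_\sigma$. Moreover,
$U(\lambda^{-2})f\to e^{-i|\nabla\varphi|^2}f$ in $H^\sigma$ as
$\lambda\to\infty$.
\item[\textup{(ii)}] For $h\in Y^\sigma$, we have
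$\sum_NN^{2\sigma}[P_NUh]_r^2\le C\|h\|_{Y^\sigma}^2$.
\item[\textup{(iii)}] If $d=1$, then $\|Uh\|_{L^4(I\times\T)}\le C\|h\|_{Y^0}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step~1. Proof of \textup{(i)}.} For smooth $f$, the function $w=Uf$
solves
$$
\partial_tw=i\Delta w-\lambda\big(2\lan\nabla\varphi,\nabla w\ran
+(\Delta\varphi)w\big)-i\lambda^2|\nabla\varphi|^2w .
$$
The three operators on the right are skew-symmetric. Commuting them with
$\partial^\alpha$, we find that
$E_k=\sum_{|\alpha|\le k}\|\partial^\alpha w\|_0^2$ satisfies
$|E_k'|\le C_k\lambda^2E_k$. This proves the bound for integers
$\sigma\ge0$. Interpolation and the relation $U(t)^*=U(-t)$ extend it to all
$\sigma$. For smooth $f$, the time derivative of
$e^{i\lambda^2t|\nabla\varphi|^2}w$ is therefore $O(\lambda)$ in $H^\sigma$ on
$[0,\lambda^{-2}]$, which gives the limit. The general case follows by
density.

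\emph{Step~2. A uniform Strichartz estimate.} We claim that
\begin{equation}\label{E:strU}
[Uf]_r\le C\|f\|_0 .
\end{equation}
If $M\le\lambda$, Bernstein's inequality gives
$|U(t)f|_{r,M}\le CM^{d/2-d/r}\|f\|_0$. The corresponding term in the supremum
defining $[Uf]_r$ is at most $C(M^2\tau)^{1/r}\|f\|_0\le C\|f\|_0$.

Let $M>\lambda$ and $b=e^{-i\lambda\varphi}$, so that
$\|\partial^\alpha b\|_{L^\infty}\le C_\alpha M^{|\alpha|}$. Choose
$\zeta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one, and write
$\zeta(\xi)=\int\check\zeta(y)e^{-i\lan\xi,y\ran}\dd y$. Then
$b=\sum_{a\in\Z^d}b_a$, where
$$
b_a(x)=\zeta\Big(\frac{-i\nabla}{2M+1}-a\Big)b(x)
=\int_{\R^d}\check\zeta(y)e^{i\lan a,y\ran}\,b\Big(x-\frac y{2M+1}\Big)\dd y .
$$
Integration by parts yields $\|b_a\|_{L^\infty}\le C(1+|a|)^{-d-1}$. Moreover,
$\Pi_{M,c}(b_a\Pi_{M,c'}g)=0$ unless $|c-c'-a|_\infty\le2$. Hence
$$
\|\Pi_{M,c}(bg)\|_{L^r}\le C\sum_{c'\in\Z^d}(1+|c-c'|)^{-d-1}\|\Pi_{M,c'}g\|_{L^r},
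$$
and Young's inequality gives $|bg|_{r,M}\le C|g|_{r,M}$. Taking
$g=e^{it\Delta}(e^{i\lambda\varphi}f)$ and using \eqref{E:str}, we obtain
\eqref{E:strU}.

\emph{Step~3. Proof of \textup{(ii)} and \textup{(iii)}.} Take
$r_0\in(r_*,r)$. Since $P_N$ is bounded on $L^{r_0}$ and commutes with
$\Pi_{M,a}$, estimate \eqref{E:strU} gives $[P_NUP_Lf]_{r_0}\le C\|f\|_0$. By
(i), inequality \eqref{E:off} holds for $S=U(t)$ with any exponent, uniformly
in $t\in I$. Thus \eqref{E:interp} implies
\begin{equation}\label{E:offstr}
[P_NUP_Lf]_r\le C\omega_{N,L}^{|\sigma|+1}\|f\|_0 .
\end{equation}
We pass from constant functions to $\cV^2$ by the argument of~\cite{KT,HHK}.
Let $\|g\|_{\cV^2}\le1$. For an integer $j\ge0$, put $t_0=0$ and
$t_{k+1}=\inf\{t\in(t_k,\tau]:\|g(t)-g(t_k)\|_0>2^{-j}\}$, as long as this set
is nonempty. Right-continuity gives $t_{k+1}>t_k$ and
$\|g(t_{k+1})-g(t_k)\|_0\ge2^{-j}$, so there are at most $4^j+1$ such times.
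Let $g_j(t)=g(t_k)$, where $t_k$ is the last of them not exceeding $t$. Then
$\sup_t\|g-g_j\|_0\le2^{-j}$. Hence $g=g_0+\sum_{j\ge1}(g_j-g_{j-1})$, where
the $j$th term is a step function with $O(4^j)$ steps and values of norm
$O(2^{-j})$. Applying \eqref{E:offstr} on each step and adding the $r$th
powers, we get
$$
[P_NUP_Lg]_r\le C\omega_{N,L}^{|\sigma|+1}\sum_{j\ge0}4^{j/r}2^{-j}
\le C\omega_{N,L}^{|\sigma|+1},
$$
since $r>2$. It follows that
$N^\sigma[P_NUh]_r\le C\sum_L\omega_{N,L}L^\sigma\|P_Lh\|_{\cV^2}$, and Schur's
test proves (ii).

If $d=1$, Theorem~\ref{T:str} gives $\|Uf\|_{L^4}\le C\|f\|_0$, because phases
do not change Lebesgue norms. The same decomposition into step functions and
the inequality $\|h\|_{\cV^2}\le\|h\|_{Y^0}$ prove (iii).
\end{proof}

For $h_1,\dots,h_m\in Y^s$, we write $w_j=Uh_j$ and define
$$
\cN(h_1,\dots,h_m)(t)=\int_0^tU(-t')
\big(w_1\overline{w_2}w_3\cdots\overline{w_{m-1}}w_m\big)(t')\,\dd t',
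\qquad\cN(h)=\cN(h,\dots,h).
$$
The next proof uses Bourgain's decomposition into cubes and, as in~\cite{KV},
unequal H\"older exponents.

\begin{lemma}\label{L:multi}
The functions $w_j$ belong to $L^{2p+2}(I\times\T^d)$, so the above integral
is defined in $H^{-d}$. It belongs to $Y^s\cap C(I;H^s)$, and
$$
\|\cN(h_1,\dots,h_m)\|_{Y^s}\le C\prod_{j=1}^m\|h_j\|_{Y^s}.
$$
\end{lemma}

\begin{proof}
\emph{Step~1. Integrability.} If $s=0$, use Lemma~\ref{L:lin}(iii). If $s>0$,
then $\gamma(2p+2)=\frac p{p+1}s_c<s$ and $\gamma(r_*)=0<s$, so there is
$r>\max\{r_*,2p+2\}$ with $\gamma(r)<s$. By \eqref{E:PN} and
Lemma~\ref{L:lin}(ii), the series $\sum_NP_Nw_j$ converges in
$L^r(I\times\T^d)$.

\emph{Step~2. Duality.} Let $G=\cN(h_1,\dots,h_m)$. Each $P_LG$ is continuous
and vanishes at $t=0$. For finitely many $L$, choose finite sequences
$0=t_0^L<t_1^L<\cdots$ in $I$, and set
$$
f_{L,k}=P_L\big(G(t^L_k)-G(t^L_{k-1})\big),\qquad
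\Sigma=\sum_{L,k}L^{2s}\|f_{L,k}\|_0^2,\qquad
h_0=\sum_{L,k}L^{2s}\mathbf 1_{[t^L_{k-1},t^L_k)}f_{L,k}.
$$
The supremum of $\Sigma$ over all choices is $\|G\|_{Y^s}^2$. The squared
$\cV^2$ norm of a step function is at most five times the sum of the squared
norms of its successive values, so $\|h_0\|_{Y^{-s}}^2\le5\Sigma$. With
$w_0=Uh_0$, the number $\Sigma$ equals the integral on the left-hand side of
\begin{equation}\label{E:form}
\Big|\int_I\int_{\T^d}\overline{w_0}w_1\overline{w_2}\cdots w_m\,\dd x\,\dd t\Big|
\le C\|h_0\|_{Y^{-s}}\prod_{j=1}^m\|h_j\|_{Y^s}.
\end{equation}
It therefore suffices to prove \eqref{E:form}. Continuity of $G$ in $H^s$ will
then follow from the uniform convergence of $\sum_LP_LG$. When $s=0$, we have
$d=1$ and $m=3$, and \eqref{E:form} follows from H\"older's inequality and
Lemma~\ref{L:lin}(iii).

\emph{Step~3. Proof of \eqref{E:form} for $s>0$.} Let $s_0=s_c$ if $s_c>0$, and
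$s_0=\min\{s,1/4\}$ otherwise. Then $0<s_0<d/2$ and $s_c\le s_0\le s$. For a
small $\delta>0$, define $r,\rho\in(r_*,\infty)$ by
$$
3\gamma(r)=s_0-(2p-1)\delta,\qquad\gamma(\rho)=s_0+\delta .
$$
Since $3\gamma(r)+(2p-1)\gamma(\rho)=2ps_0\ge pd-2$, we have
\begin{equation}\label{E:holder}
\frac3r+\frac{2p-1}\rho=\frac{(p+1)d-2ps_0}{d+2}\le1 .
\end{equation}
By Lemma~\ref{L:lin}(ii), the sequences
$$
c_0(N)=N^{-s}[P_Nw_0]_r,\qquad
c_j(N)=N^s\big([P_Nw_j]_r+[P_Nw_j]_\rho\big),\quad1\le j\le m,
$$
satisfy $\|c_0\|_{\ell^2}\le C\|h_0\|_{Y^{-s}}$ and
$\|c_j\|_{\ell^2}\le C\|h_j\|_{Y^s}$.

Expand each $w_j$ as $\sum_{N_j}P_{N_j}w_j$. This is justified by Step~1 and
by the boundedness of $w_0$ in every Sobolev space. Conjugation does not
affect the sequences $c_j$, so we may omit the bars and, by symmetry, consider
only $N_1\ge N_2\ge\dots\ge N_m$. The corresponding integral vanishes unless
$N_0\le2mN_1$. Let $M=N_2$, and decompose the factors with indices $0$ and $1$
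by means of $\Pi_{M,a}$ and $\Pi_{M,a'}$. The product of the other factors has
spectrum in $[-2pM,2pM]^d$, so only pairs with $|a+a'|_\infty\le p+1$
contribute. H\"older's inequality in $x$ and the Cauchy--Schwarz inequality in
$a$ give
$$
\Big|\int_{\T^d}\prod_{j=0}^mP_{N_j}w_j\,\dd x\Big|
\le C|P_{N_0}w_0|_{r,M}\,|P_{N_1}w_1|_{r,M}\,\|P_{N_2}w_2\|_{L^r}
\prod_{j=3}^m\|P_{N_j}w_j\|_{L^\rho}.
$$
By \eqref{E:holder}, \eqref{E:PN}, and $\tau\le1$, the time integral of the
right-hand side is at most
\begin{multline*}
CN_2^{3\gamma(r)}\prod_{j=0}^2[P_{N_j}w_j]_r
\prod_{j=3}^mN_j^{\gamma(\rho)}[P_{N_j}w_j]_\rho\\
\le C\Big(\frac{N_0}{N_1}\Big)^sc_0(N_0)c_1(N_1)\;c_2(N_2)
\prod_{j=3}^m\Big(\frac{N_j}{N_2}\Big)^\delta c_j(N_j).
\end{multline*}
For $j\ge4$, the sum over $N_j\le N_2$ is at most $C\|c_j\|_{\ell^2}$. By
Schur's test, the sum over the pairs $N_3\le N_2$ is at most
$C\|c_2\|_{\ell^2}\|c_3\|_{\ell^2}$ and, as $s>0$, the sum over the pairs
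$N_0\le2mN_1$ is at most $C\|c_0\|_{\ell^2}\|c_1\|_{\ell^2}$. This proves
\eqref{E:form}.
\end{proof}

All the nonlinear limits in Section~\ref{S:2} will be derived from the
following lemma.

\begin{lemma}\label{L:fix}
Let $\cK\subset H^s$ be compact. The following properties hold for all
$f\in\cK$, with constants independent of $f$ and $\lambda$.
\begin{itemize}
\item[\textup{(i)}] For every $\e>0$, there are $\eta_\e,\tau_\e>0$ such that,
if $\tau\le\tau_\e$, $1\le j\le m$, and $\|h_k-f\|_{Y^s}\le\eta_\e$ for all
$k\ne j$, then $\|\cN(h_1,\dots,h_m)\|_{Y^s}\le\e\|h_j\|_{Y^s}$. In particular,
$\|\cN(f)\|_{Y^s}\to0$ as $\tau\to0$, uniformly in $f$ and $\lambda$.
\item[\textup{(ii)}] There are $\eta,\beta,\tau_0\in(0,1]$ such that, if
$\tau\le\tau_0$, $\|g-f\|_s\le\beta$, and $\cB$ is a linear operator on $Y^s$
with $\|\cB\|\le\beta$, then the map
$$
\Phi(h)=g+\cB h-i\kappa\,\cN(h)
$$
has a unique fixed point $h$ in the ball $\{\|h-f\|_{Y^s}\le\eta\}$. For every
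$\tilde h$ in this ball,
\begin{equation}\label{E:res}
\|h-\tilde h\|_{Y^s}\le2\|\Phi(\tilde h)-\tilde h\|_{Y^s}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $R=1+\max_\cK\|f\|_s$. Given $\eta\in(0,1]$, choose $N$ such that
$\|f-P_{\le N}f\|_s\le\eta$ on $\cK$. Suppose that $\|h_k-f\|_{Y^s}\le\eta$ for
$k\ne j$. By Lemma~\ref{L:multi}, replacing these $h_k$ by $P_{\le N}f$ changes
$\cN(h_1,\dots,h_m)$ by at most $C\eta R^{2p-1}\|h_j\|_{Y^s}$. By
Lemma~\ref{L:lin}(i), the functions $U(t)P_{\le N}f$ are uniformly bounded in
$C^\nu$, so \eqref{E:L1} bounds the resulting expression by
$C_{N,R}\,\tau\|h_j\|_{Y^s}$. Choosing first $\eta$ and then $\tau$ small, we
get~(i).

For (ii), take $\e$ with $m|\kappa|\e\le1/4$, and put $\eta=\eta_\e\le1$ and
$\beta=\eta/(4R)$. Choose $\tau_0\le\min\{1,\tau_\e\}$ so small that
$|\kappa|\|\cN(f)\|_{Y^s}\le\eta/4$ for $\tau\le\tau_0$. Then $\Phi$ is
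$\frac12$-Lipschitz on the ball and $\|\Phi(f)-f\|_{Y^s}\le\eta/2$. Thus $\Phi$
is a contraction of the ball into itself, and both claims follow.
\end{proof}

\subsection{Well-posedness and stability}

We shall also need the equation with a general real potential
$W\in L^1(0,T;C^\nu)$:
\begin{equation}\label{E:W}
i\partial_t\psi=-\Delta\psi+W(t,x)\psi+\kappa|\psi|^{2p}\psi .
\end{equation}
We call $\psi$ an \emph{$H^s$-solution} on $[0,T]$ if
$e^{-it\Delta}\psi\in Y^s([0,T])\cap C([0,T];H^s)$ and $\psi$ satisfies the
Duhamel formula for \eqref{E:W}. The nonlinear term is integrable by
Lemma~\ref{L:multi}, applied on subintervals of length at most one. This
notion is preserved by restriction, time translation, and concatenation. Set
\begin{equation}\label{E:B}
(\cB_Wh)(t)=-i\int_0^tU(-t')W(t')U(t')h(t')\,\dd t',\qquad\text{so that}\quad
\|\cB_W\|\le C\|W\|_{L^1(I;C^\nu)}
\end{equation}
by \eqref{E:L1} and Lemma~\ref{L:lin}(i). For $U(t)=e^{it\Delta}$ and
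$\psi=Uh$, the Duhamel formula reads $h=\psi(0)+\cB_Wh-i\kappa\cN(h)$.

Let $\|f\|_\cA=\sum_k|\hat f(k)|$ be the norm of the Wiener algebra. Recall
that a classical solution of \eqref{E:nls} can be continued as long as this
norm stays bounded; see~\cite[Lemma~1.3]{N1}.

\begin{proposition}\label{P:wp}
\begin{itemize}
\item[\textup{(i)}] For every initial state in $H^s$, equation \eqref{E:W} has
an $H^s$-solution on some interval $[0,\tau]$, and it has at most one on any
interval.
\item[\textup{(ii)}] Let $\psi$ be an $H^s$-solution on $[0,T]$. If
$\delta=\|g-\psi(0)\|_s+\|\tilde W-W\|_{L^1(0,T;C^\nu)}$ is small enough, then
the $H^s$-solution $\tilde\psi$ with initial state $g$ and potential $\tilde W$
exists on $[0,T]$, and $\sup_t\|\tilde\psi(t)-\psi(t)\|_s\le C\delta$.
\item[\textup{(iii)}] Every $H^s$-solution of \eqref{E:nls} is a stable
solution and has constant $L^2$ norm.
\end{itemize}
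\end{proposition}

\begin{proof}
We take $U(t)=e^{it\Delta}$.

(i) Existence follows from Lemma~\ref{L:fix}(ii). Uniqueness is a local
question, so it follows from the same lemma once we know that
$\|h-h(0)\|_{Y^s([0,\tau])}\to0$ as $\tau\to0$ for continuous $h\in Y^s$. By
dominated convergence, it is enough to check this for each $P_Lh$. If it
failed, then by continuity every interval $(0,\tau)$ would contain a finite
sequence of times along which the squared increments of $P_Lh$ sum to more
than a fixed $c>0$. Taking such sequences in infinitely many disjoint
intervals contradicts $P_Lh\in\cV^2$.

(ii) Apply Lemma~\ref{L:fix}(ii) with $\cK=\psi([0,T])$, and divide $[0,T]$
into finitely many intervals $[t_k,t_{k+1}]$ of length at most $\tau_0$ on
which $\|\cB_W\|\le\beta/2$. By uniqueness, on each of them $\psi$ is given by
the fixed point in the ball centered at $\psi(t_k)$. If $\delta$ and
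$\|\tilde\psi(t_k)-\psi(t_k)\|_s$ are small, the perturbed problem has a fixed
point in the same ball, and \eqref{E:res} bounds the difference by
$2\|\tilde\psi(t_k)-\psi(t_k)\|_s+C\delta$. We conclude by induction on $k$.

(iii) By \eqref{E:L1}, classical solutions are $H^\sigma$-solutions for all
admissible $\sigma$, and they conserve the $L^2$ norm. In view of (i) and
(ii), it suffices to show that an $H^s$-solution $\psi$ on $[0,T]$ with smooth
initial state is classical. Suppose that the classical solution has lifespan
$T_*\le T$. The translate $\psi(t,\cdot+y)$ solves \eqref{E:W} with an initial
state and a potential that differ by $O(|y|)$ from those of $\psi$. By (ii),
$\sup_t\|\psi(t,\cdot+y)-\psi(t)\|_s=O(|y|)$, so $\psi$ is bounded in
$H^{s+1}$. Its range is thus relatively compact in $H^{s+1/2}$. Applying
Lemma~\ref{L:fix}(ii) with the admissible exponent $s+1/2$ at a time slightly
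less than $T_*$, we see that $\psi$ is an $H^{s+1/2}$-solution on $[0,T_*]$.
The translation argument now bounds $\psi$ in $H^{s+3/2}$ on $[0,T_*]$. Since
$s\ge d/2-1$, this bounds its Wiener norm, which is a contradiction.
\end{proof}

For $f\in H^s$, let $\Theta(f,T)$ be the set of $u\in L^2(0,T;\R^q)$ such that
\eqref{E:nls} has an $H^s$-solution on $[0,T]$ issued from $f$. From now on,
$\cR_t(f,u)$ refers to this solution.

\section{Phase control and free evolution}\label{S:2}

\begin{definition}
For $f,g\in H^s$ and $T\ge0$, we write $f\reach Tg$ if, for every $\e>0$, there
are $t\ge0$ and $u\in\Theta(f,t)$ such that $|t-T|<\e$ and
$\|\cR_t(f,u)-g\|_s<\e$.
\end{definition}

This relation has two properties that we use constantly.
\begin{itemize}
\item[(R1)] If $f_0\reach Tf_1$ and $f_1\reach{T'}f_2$, then
$f_0\reach{T+T'}f_2$.
\item[(R2)] If $f\reach{T_n}g_n$, $T_n\to T$, and $g_n\to g$ in $H^s$, then
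$f\reach Tg$.
\end{itemize}
The second is immediate. For the first, one chooses the control from $f_1$
first; by Proposition~\ref{P:wp}(ii), it also works for all states close to
$f_1$.

\subsection{Control of phases}

Let $\HH_0=\operatorname{span}\{\mathbf 1,Q_1,\dots,Q_q\}$. As in~\cite{DN},
let $\HH_{j+1}$ be the largest vector space contained in the convex cone
$$
\Big\{\theta_0-\sum_{k=1}^n|\nabla\theta_k|^2:\ n\ge1,\
\theta_0,\dots,\theta_n\in\HH_j\Big\}.
$$
In Sections~\ref{S:2} and~\ref{S:3}, we assume only the following saturation
condition.
\begin{itemize}
\item[(H)] The union of the spaces $\HH_j$ is dense in $C^\nu(\T^d;\R)$.
\end{itemize}
By~\cite[Proposition~2.6]{DN}, under \eqref{E:modes} this union is dense in
every $C^k$, so (H) holds. It is also implied by Condition~(H$_1$)
of~\cite{N1}. Note that we put $\mathbf 1$ in $\HH_0$ without assuming that it
is a control potential.

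\begin{proposition}\label{P:phase}
For all $f\in H^s$ and $\theta\in C^\nu(\T^d;\R)$, we have
$f\reach0e^{i\theta}f$.
\end{proposition}

\begin{proof}
Let $\cP$ be the set of $\theta\in C^\nu(\T^d;\R)$ for which the assertion
holds for every $f$. It contains $2\pi\Z$. By (R1) and (R2), it is stable
under addition and closed in $C^\nu$.

\emph{Step~1. The control potentials.} Let $\theta=\lan c,Q\ran$ with
$c\in\R^q$, and let $f_0\in H^s$. We use Lemma~\ref{L:fix} with
$U(t)=e^{it\Delta}$ and $\cK=\{e^{i\alpha\theta}f_0:0\le\alpha\le1\}$. For
$f\in\cK$ and an integer $n\ge1$, consider the constant control $u=-c/(n\tau)$
on $[0,\tau]$, and set
$$
W=V-\frac\theta{n\tau},\qquad\tilde h(t)=e^{it\theta/(n\tau)}f .
$$
By \eqref{E:B} and \eqref{E:L1}, $\|\cB_W\|\le C(\tau+1/n)$ and
$\|\tilde h-f\|_{Y^s}\le C\|f\|_s/n$. We can thus fix $n$, independently of
$f\in\cK$, so that \eqref{E:res} applies with $g=f$ and $\cB=\cB_W$ for all
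small $\tau$. We have
$$
\Phi(\tilde h)-\tilde h=\frac i{n\tau}\int_0^t
\big(U(-t')\theta U(t')-\theta\big)\tilde h(t')\,\dd t'
+\cB_V\tilde h-i\kappa\cN(\tilde h).
$$
Each term tends to zero in $Y^s$ as $\tau\to0$. For the first, this follows
from \eqref{E:L1} and the strong continuity of $U$, since $\tilde h$ takes
values in a compact set independent of $\tau$. The second is $O(\tau)$. The
third is $O(\tau)$ when $f$ is replaced by a smooth function, and by
Lemma~\ref{L:multi} it is locally Lipschitz in $f\in H^s$, uniformly in
$\tau$. Hence $\cR_\tau(f,u)\to e^{i\theta/n}f$. Applying this $n$ times and
using (R1), we get $\theta\in\cP$.

\emph{Step~2. Proof of \eqref{E:DN}.} Let $U$ be given by \eqref{E:U} with
$\tau=\lambda^{-2}$. For large $\lambda$, Lemma~\ref{L:fix} applies with
$\cK=\{f\}$, $g=f$, and $\cB=\cB_V$. The fixed point $h$ is continuous and
satisfies
$$
\|h-f\|_{Y^s}\le2\|\cB_Vf\|_{Y^s}+2|\kappa|\,\|\cN(f)\|_{Y^s}\longrightarrow0
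\quad\text{as }\lambda\to\infty .
$$
Put $\psi=e^{i\lambda\varphi}Uh$. Then
$e^{-it\Delta}\psi=e^{i\lambda\varphi}h\in Y^s$. Multiplying the equation
$h=\Phi(h)$ by $e^{i\lambda\varphi}$, we obtain the Duhamel formula for
\eqref{E:nls} with $u=0$ and initial state $e^{i\lambda\varphi}f$. The
left-hand side of \eqref{E:DN} is therefore $U(\tau)h(\tau)$, and
Lemma~\ref{L:lin}(i) gives the limit.

\emph{Step~3. Saturation.} The constants in $\cP$ form a group, because a
closed subsemigroup of $\R/2\pi\Z$ is a subgroup. Let
$\cP'=\cP+\R=\cP+[0,2\pi]$. This set is closed, is stable under addition, and
contains $\HH_0$.

Suppose that $\varphi$ is smooth and $\R\varphi\subset\cP'$. For $\lambda\ge1$,
there are constants $c,c'$ such that $\lambda\varphi+c$ and
$-\lambda\varphi+c'$ belong to $\cP$. Then $\pm(c+c')\in\cP$, so that
$\pm(\lambda\varphi+c)\in\cP$. The flow commutes with constant phases, and
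hence (R1) gives
$$
f\reach{\lambda^{-2}}e^{-i\lambda\varphi}\cR_{\lambda^{-2}}(e^{i\lambda\varphi}f,0)
$$
for every $f$ and all large $\lambda$. By Step~2 and (R2),
$-|\nabla\varphi|^2\in\cP$.

By induction, $\HH_j\subset\cP'$ for all $j$, and (H) implies
$\cP'=C^\nu(\T^d;\R)$. We may now take $\varphi=a\cos x_1$ and
$\varphi=a\sin x_1$ and add the resulting phases. This shows that
$-a^2\in\cP$ for all $a\in\R$. Thus $\R\subset\cP$ and $\cP=\cP'$.
\end{proof}

\subsection{Cancellation of the nonlinearity}

In this subsection, $U(t)=e^{it\Delta}$.

\begin{lemma}\label{L:pot}
If $W\in C([0,T];C^\nu(\T^d;\R))$ and $\psi$ is an $H^s$-solution of
\eqref{E:W} on $[0,T]$, then $\psi(0)\reach T\psi(T)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{L:fix} with $\cK=\psi([0,T])$. By (R1), it is enough to
treat subintervals whose length $\tau$ is small in terms of $\cK$ and
$\sup_t\|W(t)\|_{C^\nu}$. We translate such an interval to $[0,\tau]$. For
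$n\ge1$ and $1\le k\le n$, let
$$
t_k=\frac{k\tau}n,\qquad\theta_k=\frac\tau n\big(V-W(t_k)\big),\qquad
\cB_nh=\cB_Vh+\sum_{k=1}^n\mathbf 1_{[t_k,\tau]}\,
U(-t_k)(e^{i\theta_k}-1)U(t_k)h(t_k-).
$$
By \eqref{E:L1}, the norms of $\cB_n$ and $\cB_W$ are at most
$C\tau\le\beta$. Let $h_n$ and $h$ be the corresponding fixed points with
$g=f=\psi(0)$. By uniqueness, $Uh=\psi$. The function $Uh_n$ solves
\eqref{E:nls} with $u=0$ between the times $t_k$, and is multiplied by
$e^{i\theta_k}$ at time $t_k$. Proposition~\ref{P:phase} and (R1) give
$\psi(0)\reach\tau U(\tau)h_n(\tau)$. By (R2) and \eqref{E:res}, it remains to
show that $\cB_nh-\cB_Wh\to0$ in $Y^s$.

The function $F(t)=iU(-t)(V-W(t))\psi(t)$ is continuous in $H^s$. Since
$e^{i\theta_k}-1=i\theta_k+O(n^{-2})$ in $C^\nu$, we have
$$
\cB_nh-\cB_Wh=E_nF+O(1/n)\quad\text{in }Y^s,\qquad
(E_nF)(t)=\frac\tau n\sum_{t_k\le t}F(t_k)-\int_0^tF(t')\,\dd t' .
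$$
By \eqref{E:L1}, $\|E_nF\|_{Y^s}\le2\tau\sup_t\|F(t)\|_s$, so we may replace
$F$ by $P_{\le N}F$ with $N$ fixed. The functions $E_nF$ tend to zero
uniformly in $L^2$, and their total variations are bounded uniformly in $n$.
Hence they tend to zero in $\cV^2$. As only finitely many frequencies are
involved, they tend to zero in $Y^s$.
\end{proof}

\begin{proposition}\label{P:free}
For all $f_0\in H^s$ and $T\ge0$, we have $f_0\reach Te^{iT\Delta}f_0$.
\end{proposition}

\begin{proof}
Let $\cK=\{U(t)f_0:0\le t\le T\}$. For $f\in\cK$, put $f_N=P_{\le N}f$ and
consider the smooth potential $W_N=-\kappa|U(t)f_N|^{2p}$. Then
$$
\cB_{W_N}h=i\kappa\,\cN(f_N,\dots,f_N,h).
$$
By Lemma~\ref{L:fix}(i), there is $\tau_1\in(0,\tau_0]$, independent of $f$ and
$N$, such that $\|\cB_{W_N}\|\le\beta$ for $\tau\le\tau_1$ and all large $N$.
Thus \eqref{E:W} with potential $W_N$ has an $H^s$-solution $Uh_N$ on
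$[0,\tau]$ issued from $f$. By \eqref{E:res} and Lemma~\ref{L:multi},
$$
\|h_N-f\|_{Y^s}\le2|\kappa|\,\|\cN(f_N,\dots,f_N,f)-\cN(f)\|_{Y^s}
\le C\|f_N-f\|_s\longrightarrow0 .
$$
Lemma~\ref{L:pot} and (R2) give $f\reach\tau U(\tau)f$ for all $f\in\cK$ and
$\tau\le\tau_1$. We conclude by (R1).
\end{proof}

\section{Approximate controllability}\label{S:3}

Since \eqref{E:modes} implies (H), the first assertion of the Main Theorem is
a consequence of Proposition~\ref{P:wp}(iii) and the following result.

\begin{theorem}\label{T:gen}
Let $s$ be admissible and assume \textup{(H)}. For all
$\psi_0,\psi_1\in H^s\cap\bS$, $T>0$, and $\e>0$, there is
$u\in\Theta(\psi_0,T)\cap C_c^\infty((0,T);\R^q)$ such that
$\|\cR_T(\psi_0,u)-\psi_1\|_s<\e$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:gen}}

Let $D_j=-i\partial_{x_j}$. We need the following identity, whose proof is
postponed to Section~\ref{SS:talbot}.

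\begin{lemma}\label{L:talbot}
Let $\ell\ge3$ be odd, let $\mu:\Z\to\R$ be $\ell$-periodic, and let
$1\le j\le d$. For every positive integer $n\equiv1\pmod\ell$, the operator
$e^{i(4\pi/n)\Delta}e^{i\mu(D_j)}$ is a product of six multiplications by
functions $e^{i\theta}$, $\theta\in C^\infty(\T^d;\R)$, and four operators
$e^{it\Delta}$ whose times $t$ are positive and have sum $4\pi/n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:gen}]
\emph{Step~1. A Lie algebra of fast motions.} Let $\mathfrak g$ be the set of
bounded complex-linear operators $X$ on $H^s$ that are skew-symmetric for the
$L^2$ product and satisfy $f\reach0e^{tX}f$ for all $f\in H^s$ and $t\in\R$.
Compare~\cite{BP} for a similar construction in $L^2$. The formulas
$$
e^{X+X'}=\lim_{n\to\infty}\big(e^{X/n}e^{X'/n}\big)^n,\qquad
e^{[X,X']}=\lim_{n\to\infty}\big(e^{X/n}e^{X'/n}e^{-X/n}e^{-X'/n}\big)^{n^2}
$$
hold in the operator norm on $H^s$. By (R1) and (R2), $\mathfrak g$ is a real
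Lie algebra, so $\mathfrak g_\C=\mathfrak g+i\mathfrak g$ is a complex one.
The skew-symmetric elements of $\mathfrak g_\C$ are those of $\mathfrak g$.

By Proposition~\ref{P:phase}, $\mathfrak g_\C$ contains the multiplication by
any smooth complex function. For $\mu$ and $n$ as in Lemma~\ref{L:talbot},
Propositions~\ref{P:phase} and~\ref{P:free} give
$$
f\reach{4\pi/n}e^{i(4\pi/n)\Delta}e^{i\mu(D_j)}f,\qquad f\in H^s .
$$
Letting $n\to\infty$, we get $f\reach0e^{i\mu(D_j)}f$. Now take
$\mu=t\mathbf 1_{k+\ell\Z}$, with $t\in\R$ and $k\in\Z$, and let
$\ell\to\infty$. By dominated convergence and (R2), the projection
$\pi_{j,k}=\mathbf 1_{\{k\}}(D_j)$ satisfies $i\pi_{j,k}\in\mathfrak g$.

\emph{Step~2. Transformations of finitely many modes.} For $a,b\in\Z^d$, let
$E_{ba}$ be the operator that sends $e^{i\lan a,x\ran}$ to
$e^{i\lan b,x\ran}$ and annihilates the other exponentials. Assume first that
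$a_j\ne b_j$ for all $j$, and let $S\in\mathfrak g_\C$ be the multiplication by
$e^{i\lan b-a,x\ran}$. Since $\pi_{j,b_j}S=S\pi_{j,a_j}$, every operator $X$
equal to $S$ times a bounded Fourier multiplier satisfies
$$
[\pi_{j,b_j},X]=X(\pi_{j,a_j}-\pi_{j,b_j}),\qquad
\big[\pi_{j,b_j},[\pi_{j,b_j},X]\big]=X(\pi_{j,a_j}+\pi_{j,b_j}).
$$
If such an $X$ belongs to $\mathfrak g_\C$, then so does $X\pi_{j,a_j}$. Hence
$E_{ba}=S\pi_{1,a_1}\cdots\pi_{d,a_d}\in\mathfrak g_\C$. For arbitrary
$a\ne b$, choose $c$ that differs from both $a$ and $b$ in every coordinate.
Then $E_{ba}=[E_{bc},E_{ca}]$ and $E_{bb}-E_{aa}=[E_{ba},E_{ab}]$ belong to
$\mathfrak g_\C$.

It follows that $\mathfrak g$ contains all traceless skew-Hermitian operators
on the finite-dimensional space $P_{\le N}L^2$, extended by zero on its
orthogonal complement. Their exponentials form the special unitary group of
this space, which acts transitively on each of its spheres centered at zero.
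Thus, for all large $N$,
$$
\psi_0\reach0\frac{\|P_{\le N}\psi_0\|_0}{\|P_{\le N}\psi_1\|_0}\,P_{\le N}\psi_1
+(\psi_0-P_{\le N}\psi_0).
$$
The right-hand side tends to $\psi_1$ in $H^s$. By (R2),
$\psi_0\reach0\psi_1$ for all $\psi_0,\psi_1\in H^s\cap\bS$.

\emph{Step~3. Prescribed time.} By Proposition~\ref{P:free} and Step~2,
$\psi_0\reach{T'}e^{iT'\Delta}\psi_0\reach0\psi_1$ for every $T'\ge0$. By
Proposition~\ref{P:wp}, there are $\delta>0$ and $\tau\in(0,T)$ such that any
uncontrolled solution starting within distance $\delta$ of $\psi_1$ exists on
$[0,\tau]$ and stays at distance less than $\e$ from $\psi_1$. Taking
$T'=T-\tau/2$, we reach this $\delta$-neighborhood at some time in
$(T-\tau,T)$, and we extend the control by zero up to time $T$. Finally,
Proposition~\ref{P:wp}(ii) allows us to replace the control by a nearby
element of $C_c^\infty((0,T);\R^q)$.
\end{proof}

\subsection{Factorization of periodic Fourier multipliers}\label{SS:talbot}

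The construction imitates spatial filtering in optics, where a mask is placed
between two lenses. It is exact because of the fractional Talbot effect. This
effect is used in~\cite{N2} to remove zeros on the circle; for related
constructions of finite-dimensional unitary gates, see~\cite{FMMW,LLM}.

\begin{proof}[Proof of Lemma~\ref{L:talbot}]
\emph{Step~1. Commutation relations.} Set
$$
b=\frac{2\pi}\ell,\qquad y=nx_j\in\T,\qquad Z=e^{ibD_j},\qquad
t_1=\frac\pi{n\ell},\qquad t_2=\frac{2\pi}n .
$$
Thus $(Zf)(x)=f(x+be_j)$ and $Z^\ell=1$. As $n\equiv1\pmod\ell$, we have
$Za(y)=a(y+b)Z$ for any bounded function $a$ on $\T$. Testing on exponentials
gives
$$
e^{-it\Delta}e^{iy}e^{it\Delta}=e^{itn^2}e^{iy}e^{2intD_j}.
$$
For $t=t_2$, this shows that $e^{it_2\Delta}$ commutes with all bounded
functions of $y$. For $t=t_1$, it becomes
\begin{equation}\label{E:t1}
e^{-it_1\Delta}e^{i(y-\pi n/\ell)}e^{it_1\Delta}=e^{iy}Z .
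\end{equation}

\emph{Step~2. A localized multiplier.} Let $J\subset\R$ be an open interval of
length less than $b$, let $\chi\in C_c^\infty(J;\R)$, and put
$\tilde\chi=\sum_{k\in\Z}\chi(\cdot-kb)$. The arcs $J+kb$, $0\le k<\ell$, have
disjoint closures in $\T$. We can therefore choose
$\alpha\in C^\infty(\T;\R)$ equal to $-bk(k-1)/2$ on $J+kb$ for these $k$.
Since $\ell$ is odd, $b\ell(\ell-1)/2\in2\pi\Z$. Consequently, for all
$0\le k<\ell$, including $k=\ell-1$,
\begin{equation}\label{E:alpha}
y+\alpha(y+b)-\alpha(y)\equiv c\pmod{2\pi}\qquad\text{if }y=c+kb,\ c\in J .
\end{equation}
Consider the unitary operator
$$
A=e^{-i\alpha(y)}e^{iy}Ze^{i\alpha(y)}=e^{i(y+\alpha(y+b)-\alpha(y))}Z .
$$
Define a smooth real function $\vartheta$ on the unit circle by
$\vartheta(e^{i(c+kb)})=\chi(c)\mu(k)$ for $c\in J$ and $k\in\Z$, and by
$\vartheta=0$ elsewhere. We claim that, in the sense of the functional
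calculus on $L^2$,
\begin{equation}\label{E:fc}
\vartheta(A)=\tilde\chi(y)\,\mu(D_j).
\end{equation}
The set $\Omega=\{x\in\T^d:y\in J+b\Z\}$ is invariant under translation by
$be_j$. Hence $L^2(\Omega)$ and $L^2(\T^d\setminus\Omega)$ are invariant under
$Z$, under $A$, and under $\mu(D_j)$, which is a function of $Z$.

On $\Omega$, let $c(y)\in J$ be the representative of $y$ modulo $b$.
Multiplication by $c(y)$ commutes with $Z$. By \eqref{E:alpha}, on the subspace
$L^2(\Omega)\cap\ker(Z-e^{ikb})$ the operator $A$ is the multiplication by
$e^{i(c(y)+kb)}$, while $\mu(D_j)=\mu(k)$. These $\ell$ subspaces span
$L^2(\Omega)$, so \eqref{E:fc} holds there.

To treat the complement, note that
$A^\ell=e^{i\ell y+ib\ell(\ell-1)/2}=e^{i\ell y}$. The spectrum of $A^\ell$ on
$L^2(\T^d\setminus\Omega)$ thus avoids the open arc
$\{e^{i\ell c}:c\in J\}$. By the spectral mapping theorem, $\vartheta$ vanishes
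on the spectrum of the restriction of $A$ to this subspace. Both sides of
\eqref{E:fc} are zero there, and the claim is proved.

\emph{Step~3. Conclusion.} By \eqref{E:t1}, $A=G^{-1}e^{i(y-\pi n/\ell)}G$,
where $G=e^{it_1\Delta}e^{i\alpha(y)}$. The function
$\theta(x)=\vartheta(e^{i(y-\pi n/\ell)})$ is smooth and real, and
\eqref{E:fc} gives $G^{-1}e^{i\theta}G=e^{i\tilde\chi(y)\mu(D_j)}$. We multiply
on the left by $e^{it_2\Delta}$, which commutes with $e^{-i\alpha(y)}$, and
obtain
\begin{equation}\label{E:five}
e^{-i\alpha(y)}\,e^{i(t_2-t_1)\Delta}\,e^{i\theta}\,e^{it_1\Delta}\,e^{i\alpha(y)}
=e^{it_2\Delta}e^{i\tilde\chi(y)\mu(D_j)} .
\end{equation}
The intervals $(0,3b/4)$ and $(b/2,5b/4)$ cover $\R/b\Z$, so they support
smooth cutoffs $\chi_1,\chi_2$ with $\tilde\chi_1+\tilde\chi_2=1$. The operators
$e^{it_2\Delta}$, $\tilde\chi_1(y)$, $\tilde\chi_2(y)$, and $\mu(D_j)$ commute
with each other. The product of the two corresponding identities
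\eqref{E:five} is the required factorization of
$e^{2it_2\Delta}e^{i\mu(D_j)}$.
\end{proof}

\appendix
\refstepcounter{section}
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\subsection{Instability below the critical exponent}

We adapt to \eqref{E:nls} the small-dispersion argument of Christ, Colliander,
and Tao~\cite{CCT}; see~\cite{CG} for further references on norm inflation.

\begin{proposition}\label{P:infl}
Let $\kappa\ne0$, $0<s<s_c$, and $u\in L^2(0,T;\R^q)$. For every smooth $f$ and
every $\delta\in(0,T)$, there are $t\in(0,\delta)$ and a classical solution
$\psi$ of \eqref{E:nls} on $[0,t]$ such that $\|\psi(0)-f\|_s<\delta$ and
$\|\psi(t)\|_s>1/\delta$.
\end{proposition}

Letting $f\to\psi_0$ in $H^s$ and $\delta\to0$, we see that no stable solution
starts from $\psi_0$. This proves the last assertion of the Main Theorem.

\begin{proof}
Let $\chi(x)=c\exp(-1/(1-|x|^2))$ in the unit ball of $\R^d$, with $c>0$, and
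let $\chi=0$ elsewhere. For $\sigma\ge0$ and $\lambda\ge1$, set
$$
G_\sigma=\chi e^{-i\kappa\sigma\chi^{2p}},\qquad
w(\sigma,x)=G_\sigma(\lambda x),\qquad a=\lambda^{d/2-s}.
$$
We regard $w(\sigma)$ as a function on $\T^d=[-\pi,\pi)^d$. It solves
$i\partial_\sigma w=\kappa|w|^{2p}w$, and its Fourier coefficients are
$(2\pi\lambda)^{-d}\hat G_\sigma(k/\lambda)$, where $\hat G_\sigma$ is the
Fourier transform on $\R^d$. Thus $\|aw(0)\|_s\le Cc$ uniformly in $\lambda$,
and we fix $c$ with $Cc<\delta$. For every $R>0$, we also have
$\|w\|_\cA\le C_R$ and $\|\Delta w\|_\cA\le C_R\lambda^2$ on $[0,R]$.

Let $\psi$ be the classical solution issued from $f+aw(0)$. Put
$v(\sigma)=a^{-1}\psi(a^{-2p}\sigma)$ and $z=v-w$. Then $z(0)=f/a$ and
$$
i\partial_\sigma z+a^{-2p}\Delta z
=a^{-2p}\big(-\Delta w+Vv+\lan u(a^{-2p}\sigma),Q\ran v\big)
+\kappa\big(|v|^{2p}v-|w|^{2p}w\big).
$$
The Wiener norm is submultiplicative and invariant under $e^{it\Delta}$. Hence,
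as long as $\sigma\le R$ and $\|z\|_\cA\le1$,
$$
\|z(\sigma)\|_\cA\le\frac{\|f\|_\cA}a+C_R\Big(a^{-2p}\lambda^2
+\int_0^{Ra^{-2p}}(1+|u(t)|)\,\dd t+\int_0^\sigma\|z(\sigma')\|_\cA\,\dd\sigma'\Big).
$$
As $\lambda\to\infty$, we have $a\to\infty$ and
$a^{-2p}\lambda^2=\lambda^{-2p(s_c-s)}\to0$. Gronwall's inequality and the
continuation criterion show that $v$ exists on $[0,R]$ for large $\lambda$,
and that $\|z(R)\|_\cA\to0$.

It follows that the functions
$F_\lambda(\xi)=(2\pi\lambda)^d\hat v(R,\lfloor\lambda\xi\rfloor)$, where the
integer part is taken in each coordinate, converge to $\hat G_R$ in
$L^1(\R^d)$. By Fatou's lemma,
$$
\liminf_{\lambda\to\infty}\|\psi(Ra^{-2p})\|_s^2
\ge c_0\liminf_{\lambda\to\infty}\int_{\R^d}
\Big|\frac{\lfloor\lambda\xi\rfloor}\lambda\Big|^{2s}|F_\lambda(\xi)|^2\,\dd\xi
\ge c_0\int_{\R^d}|\xi|^{2s}|\hat G_R(\xi)|^2\,\dd\xi,
$$
where $c_0>0$ depends only on $d$ and $s$. The functions $G_R$ have a fixed
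compact support and a fixed nonzero $L^2$ norm. They tend weakly to zero as
$R\to\infty$, because $\nabla\chi^{2p}\ne0$ for $0<|x|<1$. Since $s>0$,
Rellich's theorem implies that the last integral tends to infinity. It remains
to choose $R$ large and then $\lambda$ large.
\end{proof}

\end{document}
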